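# Single-trace current correlators at every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seet has constructed a current system whose genus 0 correlators are exactly the single-trace Parke–Taylor sum, leaving higher genus open. We construct an anomaly-free system that works at every genus and for every simple gauge algebra. Its genus $g$ correlators contain only the colour factors of connected $g$-loop cubic Yang–Mills graphs, already on a smooth surface. We prove that they converge near the maximal degeneration, that singlets decouple at both separating and non-separating nodes, and that their leading term is the $g$-loop Parke–Taylor factor on the nodal sphere. At genus 1 we give a closed formula for any number of currents. The correlators depend on a choice of $A$-cycles, and we prove that a level 0 system with gluons in the loop cannot be modular invariant.

## 1 Introduction

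The colour dependence of a tree-level gluon amplitude in a worldsheet formula is carried by the Parke–Taylor sum [1]

$$
P_n=-\sum_{\pi\in S_n/\mathbb Z_n}\frac{\operatorname{tr}(X_{\pi_1}\cdots X_{\pi_n})}{z_{\pi_1\pi_2}\cdots z_{\pi_n\pi_1}},\qquad z_{ij}=z_i-z_j, \tag{1.1}
$$

where the $X_i$ lie in the gauge algebra $\mathfrak g$. Nair [2] recognised this as part of a Kac–Moody correlator on $\mathbb{CP}^1$, and it enters twistor and ambitwistor strings in that way [3–5]. The full correlator also has multi-trace terms. They describe the exchange of colour singlets and do not belong to Yang–Mills theory.

There are several ways to remove them at genus 0. One can send the level to zero by hand [6]. The comb system of Casali and Skinner [7] removes them by a fermionic gauging, but it either doubles the gluons or is anomalous. Seet [8] found anomaly-free gaugings with one type of gluon, whose correlators are exactly (1.1). At higher genus he reports that his $\mathfrak{psl}(1|1)$ correlators appear to vanish, reaches no conclusion for his $\mathfrak{sl}(1|1)$ gauging, and asks for the correct prescription.

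Loop-level colour factors have instead been postulated directly on a nodal sphere [9–11]. One inserts two currents per node, sums over their adjoint indices, and discards the multi-trace terms. To our knowledge, no current system has been shown to produce these factors from a surface of every genus without discarding terms.

The expression (1.1) is a combination of the colour factors of connected cubic trees [12]. Its natural genus $g$ analogue should therefore be a combination of the colour factors of connected cubic graphs with $g$ loops. The main result of this paper is a current system with that property:

$$
C_{g,n}=\sum_{\substack{\Gamma\ \text{connected, cubic}\\ g\text{ loops},\ n\text{ legs}}}c_\Gamma(X_1,\dots,X_n)\,\omega_\Gamma . \tag{1.2}
$$

Here $c_\Gamma$ is the Yang–Mills colour factor of $\Gamma$, and $\omega_\Gamma$ does not depend on $\mathfrak g$. When the $g$ handles are pinched, with multipliers $q_I\to0$ and nodes at $w_{\pm I}$,

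$$
C_{g,n}=\prod_{I=1}^g q_I(w_I-w_{-I})^2\sum_{a_1,\dots,a_g}P_{n+2g}(X_1,\dots,X_n,T^{a_1},T_{a_1},\dots,T^{a_g},T_{a_g})+\cdots . \tag{1.3}
$$

The dual generators $T^{a_I},T_{a_I}$ sit at $w_I,w_{-I}$. The omitted terms are divisible by $q_1\cdots q_g$ and have higher degree. The case $g=0$ is the correlator of [8].

The construction labels each current by a point of the odd plane $\mathbb C^{0|2}$ and gauges translations of that plane. The resulting Berezin integrals vanish unless a diagram is connected and has as many loops as the worldsheet has handles.

Several ingredients are known. The currents form an affine algebra of Takiff type [13, 14], and the gauging uses a double extension [15]. Cancelling closed loops with two odd coordinates goes back to Parisi and Sourlas [16]. Fermionic zero modes select graphs according to the first Betti number in Rozansky–Witten theory [17, 18]. The pattern of one fixed and $n-1$ descended currents, and the change of variables in section 2.2, are adapted from [8].

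Section 2 defines the system and proves (1.2). Section 3 treats degenerations, the torus and modular invariance. Section 4 discusses what remains open. Appendix A proves convergence, and Appendix B completes the gauge fixing. The principal statements are:

- all-genus correlators: Theorem 1, section 2.3;
- closed formula at genus 1: Proposition 2, section 3.3;
- obstruction to modular invariance: Proposition 3, section 3.4.

## 2 The single-trace current system at genus $g$

### 2.1 Currents on the odd plane

Let $\mathfrak g$ be simple, with invariant metric $\kappa$ and dual bases $T^a,T_a$. For Grassmann variables $\theta=(\theta^1,\theta^2)$, put $\delta^2(\theta)=\theta^1\theta^2$ and $\int d^2\theta\,\delta^2(\theta)=1$. We introduce an even superfield of spin 1,

$$
\mathbb J_X(z,\theta)=j_X(z)+\theta^\alpha\psi_{\alpha X}(z)+\delta^2(\theta)\,\tilde J_X(z),\qquad X\in\mathfrak g,
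$$

with OPE

$$
\mathbb J_X(z,\theta)\,\mathbb J_Y(w,\theta')\sim\delta^2(\theta-\theta')\left[\frac{\kappa(X,Y)}{(z-w)^2}+\frac{\mathbb J_{[X,Y]}(w,\theta')}{z-w}\right]. \tag{2.1}
$$

This is the level 1 current algebra of the Lie superalgebra

$$
\mathfrak a=\mathfrak g\otimes\mathbb C[\vartheta^1,\vartheta^2],\qquad (X\otimes f,\,Y\otimes h)=\kappa(X,Y)\int d^2\vartheta\,fh .
$$

The superfield is the current of $X\otimes\delta^2(\vartheta-\theta)$. Working with these even elements removes all Grassmann signs below.

We write $V=\bigoplus_{M\ge0}V_M$ for the vacuum module, freely generated by the negative modes and graded by weight. The translation $\theta\to\theta+\eta$ preserves (2.1). It defines an automorphism $U(\eta)$ of $V$ that fixes $\tilde J=\int d^2\theta\,\mathbb J$.

The bosonic components obey

$$
\tilde J_X(z)\tilde J_Y(w)\sim\frac{\tilde J_{[X,Y]}(w)}{z-w},\qquad
\tilde J_X(z)j_Y(w)\sim\frac{\kappa(X,Y)}{(z-w)^2}+\frac{j_{[X,Y]}(w)}{z-w}. \tag{2.2}
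$$

These are the two OPEs used in [8]. Here they require neither a representation of $\mathfrak g$ nor a spin structure.

### 2.2 BRST operator, vertex operators, picture changing

To gauge the translations we need local currents that generate them. Take two fermion pairs of spins $(1,0)$, with $\Pi_\alpha(z)v^\beta(w)\sim\delta_\alpha^\beta/(z-w)$, and define

$$
\hat{\mathbb J}_X(z,\theta)=\mathbb J_X\big(z,\theta+v(z)\big),\qquad \xi^\alpha=\partial v^\alpha .
$$

The fields $\hat{\mathbb J},\Pi,\xi$ close among themselves. Expanding $\delta^2(\theta-\theta'+v(z)-v(w))$ shows that the $\hat{\mathbb J}\hat{\mathbb J}$ OPE is (2.1) with the additional term

$$
\frac{\kappa(X,Y)\,\xi^\alpha(w)\,\partial_\alpha\delta^2(\theta-\theta')}{z-w}.
$$

The other singular OPEs are

$$
\Pi_\alpha(z)\hat{\mathbb J}_X(w,\theta)\sim\frac{\partial_\alpha\hat{\mathbb J}_X(w,\theta)}{z-w},\qquad
\Pi_\alpha(z)\xi^\beta(w)\sim\frac{\delta_\alpha^\beta}{(z-w)^2}.
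$$

Our matter system is the current algebra generated by $\hat{\mathbb J},\Pi,\xi$. It does not contain the undifferentiated field $v$. Its Lie superalgebra $\mathfrak d$ is a double extension of $\mathfrak a$.

Since $\Pi\Pi\sim0$, we may introduce two $\beta\gamma$ systems of spins $(1,0)$ and the nilpotent charge

$$
Q=\oint\gamma^\alpha\Pi_\alpha .
$$

The total central charge vanishes. To see this, grade $\mathfrak d$ by the degree in $\vartheta$, giving $\Pi$ degree $-1$ and $\xi$ degree $3$. The Killing form can only pair opposite degrees. In degree 0 it is proportional to $\operatorname{sdim}\mathbb C[\vartheta]=0$, and between degrees $\pm1$ it vanishes by $\mathfrak g$-invariance. The Sugawara central charge is therefore $\operatorname{sdim}\mathfrak d=-4$, and the ghosts contribute $+4$.

The fixed vertex operator is $\delta^2(\gamma)\hat{\mathbb J}_X(z,0)$. It is closed because its OPE with $\Pi$ has only a simple pole. The two picture-changing operators $\delta(\beta_\alpha)\Pi_\alpha$ descend it to $\int d^2\theta\,\hat{\mathbb J}_X=\tilde J_X$.

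An $n$-point correlator at genus $g$ needs $n-1+g$ pairs of picture-changing operators [19, 20]. We place $n-1$ pairs on vertex operators. For the other $g$ pairs we support the odd gauge fields on the $A$-cycles. Up to orientation, this inserts

$$
\delta^2\Big(\oint_{A_I}\beta\Big)\int d^2\eta_I\,\exp\Big(\eta_I^\alpha\oint_{A_I}\Pi_\alpha\Big) \tag{2.3}
$$

in handle $I$. The exponential acts as $U(\eta_I)$. Appendix B shows that $\Pi$ and $\xi$ then cancel against the ghosts, leaving a correlator in $V$.

It matters that $v$ is excluded. The $\mathfrak{psl}(1|1)$ model of [8] keeps its auxiliary pair $(u,v)$, and this forces its higher-genus correlators to vanish. In the notation of that paper, give $\tilde\phi,u$ charge $+1$ and $\phi,v$ charge $-1$. The gauged currents $\Pi^\pm$ then have charge $\pm1$, and the colour currents are neutral. A correlator contains one explicit $v$ and equally many $\Pi^+$ and $\Pi^-$, so its charge is $-1$. For a spin structure without zero modes, the $(u,v)$ zero modes require charge $g-1$. The two agree only at $g=0$.

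### 2.3 Correlator evaluation

We build the surface by Schottky sewing, as in [21]. Choose distinct points $w_{\pm I}$ on the sphere, with local coordinates

$$
t_I=\frac{z-w_I}{z-w_{-I}},\qquad t_{-I}=\frac1{t_I},\qquad I=1,\dots,g .
$$

Gluing by $t_I(z)\,t_{-I}(z')=q_I$ gives a genus $g$ surface $\Sigma$, whose $A$-cycles encircle the $w_I$.

A state $x_{-m_1}\cdots x_{-m_s}|0\rangle$ is inserted at a point with local coordinate $t$ by nested integrals $\oint t^{-m}x(z)\,dz/2\pi i$. Let $G$ be the two-point function of states at $0$ and $\infty$, in the coordinates $z$ and $1/z$. Contour deformation gives

$$
G(x_m e,e')=-G(e,x_{-m}e'). \tag{2.4}
$$

We show below that $G$ is nondegenerate. Let $\Omega_M\in V_M\otimes V_M$ be its inverse at weight $M$. The gauge-fixed correlator is

$$
C_{g,n}=\int\prod_{I=1}^g d^2\eta_I\left\langle j_{X_1}(z_1)\prod_{i=2}^n\tilde J_{X_i}(z_i)\prod_{I=1}^g\sum_{M\ge0}q_I^M\big[(U(\eta_I)\otimes1)\Omega_M\big](w_I,w_{-I})\right\rangle_{\mathbb{CP}^1}, \tag{2.5}
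$$

where we suppress $\prod_i dz_i$.

The passage from the gauged theory to (2.5) uses the standard rules of picture changing. We take (2.5) as the definition, and the proofs of the results below do not use those rules.

**Theorem 1.** *Let $\mathfrak g$ be simple, $g\ge0$ and $n\ge2$.*

*(a) $C_{g,n}$ is symmetric in the pairs $(X_i,z_i)$ and has the form (1.2). In particular $C_{0,n}=P_n$.*

*(b) For fixed $w_{\pm I}$ and small $q_I$, the series (2.5) converges and continues to a meromorphic $n$-differential on $\Sigma$. Unless $(g,n)=(0,2)$, its only singularities are simple poles, with*

$$
\operatorname*{Res}_{z_1=z_2}C_{g,n}(X_1,X_2,\dots)=C_{g,n-1}([X_1,X_2],\dots). \tag{2.6}
$$

*(c) When a handle is pinched,*

$$
C_{g,n}=q_g(w_g-w_{-g})^2\sum_aC_{g-1,n+2}(X_1,\dots,X_n,T^a,T_a)+O(q_g^2), \tag{2.7}
$$

*with the new currents at $w_{\pm g}$. If two spheres, each carrying at least one handle or current, are joined by $s_1s_2=\lambda$ in Möbius coordinates $s_1,s_2$, then at each order in the $q_I$*

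$$
C_{g_1+g_2,\,n_1+n_2}=-\lambda\sum_aC_{g_1,n_1+1}(\dots,T^a)\,C_{g_2,n_2+1}(T_a,\dots)+O(\lambda^2), \tag{2.8}
$$

*with the new currents at $s_1=0$ and $s_2=0$. In particular (1.3) holds.*

We prove (a) here, (c) in section 3.1, and (b) in section 3.2 and Appendix A.

**Notation and warm-up.** For even elements $x_i$ of a Lie superalgebra with an invariant metric, define

$$
P_r(x_1,\dots,x_r)=-\sum_{\pi\in\operatorname{Perm}(2,\dots,r-1)}\frac{\big(x_1,[x_{\pi_2},\dots[x_{\pi_{r-1}},x_r]\dots]\big)}{z_{1\pi_2}z_{\pi_2\pi_3}\cdots z_{\pi_{r-1}r}\,z_{r1}} . \tag{2.9}
$$

For $\mathfrak g$ with $\kappa=\operatorname{tr}$, this is (1.1) in the basis of [12]. We have $P_2=(x_1,x_2)/z_{12}^2$. By partial fractions, adding a current $x$ at $z$ gives

$$
P_{r+1}=\sum_i\frac{P_r(\dots,[x,x_i],\dots)}{z-z_i}.
$$

The Ward identity then shows, by induction, that a level 1 sphere correlator is the sum over partitions of its currents into *blocks* of size $r\ge2$, with a factor $P_r$ for each block [22, 23].

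The same expansion holds for descendant states. By the Poincaré–Birkhoff–Witt theorem, $V$ is spanned by symmetrised monomials in the negative modes. Call each mode a *leg*, and count an external current as a leg with $m=1$. Symmetrising averages over the nesting order of the contours. A uniformly random order induces independent uniform orders on disjoint subsets, so this average factorises over blocks. Each block is thus a sum of the tree colour factors in (2.9), with coefficients that depend only on mode numbers and positions.

Apply this to $G$. Scale invariance makes each block conserve weight, so each block has legs at both $0$ and $\infty$. Write $G=G_0+G_1$, where $G_0$ collects the terms with only two-leg blocks. Then $G_0$ is the free Fock pairing built from $G_0(x_{-m},y_{-m'})=-m\,\delta_{mm'}(x,y)$. Its inverse is

$$
G_0^{-1}=\sum_{s\ge0}\frac1{s!}\sum_{a_k,m_k}\int\prod_{k=1}^s\frac{-d^2\theta_k}{m_k}\ \Big|\prod_k\mathbb J_{T^{a_k},-m_k}(\theta_k)\Big\rangle\otimes\Big|\prod_k\mathbb J_{T_{a_k},-m_k}(\theta_k)\Big\rangle , \tag{2.10}
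$$

with symmetrised products. We call each factor $k$ a *line*, and each use of (2.10) a *layer* of lines.

Give a mode of $\vartheta$-degree $d$ the charge $d-1$. A block with $r$ legs vanishes unless its degrees sum to 2, that is, unless its charge is $2-r$. Hence $G_0$ pairs states of total charge zero, while $G_1$ pairs only states of negative total charge. It follows that $G_0^{-1}G_1$ is nilpotent on each $V_M$. So $G$ is nondegenerate, and

$$
G^{-1}=G_0^{-1}-G_0^{-1}G_1G_0^{-1}+\cdots \tag{2.11}
$$

is a finite sum at each weight.

**Proof of (a).** Substitute (2.10) and (2.11) into (2.5). Each coefficient in $q$ becomes a finite sum of diagrams $D$. The vertices of $D$ are blocks, coming from the sphere or from a factor $G_1$, and its edges are lines. Let there be $B$ blocks and $E$ lines.

The dependence on the odd coordinates separates from the colour. A block $v$ whose legs have labels $\theta_k$ contributes

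$$
\int d^2\theta_v\prod_k\delta^2(\theta_v-\theta_k)
$$

times its trees for $\mathfrak g$. Integrating over the label of a line $e$ from $v$ to $v'$ leaves $\delta^2(\theta_v-\theta_{v'}-\eta_e)$. Here $\eta_e=\pm\eta_I$ if the line meets the sphere at $w_I$, and $\eta_e=0$ otherwise. A current $\tilde J$ contributes 1. The current $j$ contributes $\delta^2(\theta_{v_1})$, where $v_1$ is its block. The diagram is therefore weighted by

$$
F(D)=\int\prod_I d^2\eta_I\prod_v d^2\theta_v\;\delta^2(\theta_{v_1})\prod_{e=(vv')}\delta^2(\theta_v-\theta_{v'}-\eta_e). \tag{2.12}
$$

The arguments of the delta functions form an integer matrix $L$, with $E+1$ rows and $B+g$ columns. By Grassmann degree, $F=0$ unless $L$ is square. If it is square, each of the two odd components supplies a determinant, and $F=(\det L)^2$.

Suppose that $D$ has a component not containing $v_1$. A common shift of the $\theta_v$ on that component lies in the kernel of $L$, so $F=0$. A contributing diagram is thus connected and has $E-B+1=g$ loops. Eliminating the $\theta_v$ along a spanning tree gives

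$$
F(D)=(\det W)^2, \tag{2.13}
$$

where $W_{kI}$ is the signed number of times the $k$-th basic cycle of $D$ passes through handle $I$.

Now replace each block by its cubic trees, erasing the two-leg blocks. This preserves connectedness and loop number, which proves (1.2). The number of cubic vertices is

$$
\sum_v(r_v-2)=2E+n-2B=2g-2+n. \tag{2.14}
$$

The weight (2.13) does not depend on which current is fixed, so $C_{g,n}$ is symmetric. At $g=0$ there are no lines and only the single block survives, giving $P_n$. $\square$

The same argument gives a fact that we use repeatedly:

$$
\text{if }j\text{ is omitted or replaced by }\tilde J\text{, then (2.5) vanishes unless }g=n=0. \tag{2.15}
$$

Indeed, a nonempty diagram then has an unconstrained common shift of its $\theta_v$, and the empty diagram does not depend on the $\eta_I$.

For $\mathfrak{su}(N)$, the double-line expansion of a connected $g$-loop graph has at most $g+1$ faces. A term of $C_{g,n}$ with $t$ traces and an explicit factor $N^p$ therefore has $p+t\le g+1$, exactly as in $g$-loop Yang–Mills theory.

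## 3 Application to loop-level colour factors

### 3.1 Decoupling of singlets and the nodal sphere

**Proof of Theorem 1(c).** The first two sewing tensors are

$$
\Omega_0=|0\rangle\otimes|0\rangle,\qquad
\Omega_1=-\sum_a\int d^2\theta\ \mathbb J_{T^a,-1}(\theta)|0\rangle\otimes\mathbb J_{T_a,-1}(\theta)|0\rangle .
$$

Consider handle $g$. The vacuum term does not depend on $\eta_g$, so its Berezin integral vanishes. At weight 1,

$$
\int d^2\eta\,d^2\theta\ \mathbb J_{T^a}(\theta+\eta)\otimes\mathbb J_{T_a}(\theta)=\tilde J_{T^a}\otimes\tilde J_{T_a}.
$$

In the coordinates $t_{\pm g}$, the mode $x_{-1}$ inserts $\pm(w_g-w_{-g})\,x(w_{\pm g})$. The product of these two factors cancels the sign in $\Omega_1$, and (2.7) follows. Applying (2.7) to every handle gives (1.3).

For a separating node, expand the sphere correlator by inserting $\sum_M\lambda^M\Omega_M$. Label the sides so that $j$ lies on side 1. The vacuum term vanishes by (2.15), applied to side 2.

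In the weight 1 term, side 2 contains one current $\mathbb J_{T_a}(\theta)$, and all its other currents are $\tilde J$. Shifting every $\theta_v$ in (2.12) shows that this correlator is independent of $\theta$. It therefore equals $C_{g_2,n_2+1}$. The $\theta$ integral then turns the new current on side 1 into $\tilde J_{T^a}$, giving (2.8). $\square$

At one loop, with $w_\pm=w_{\pm1}$, equations (1.3) and (2.9) give

$$
C_{1,n}=q\sum_{\pi\in S_n}\frac{(w_+-w_-)\operatorname{tr}_{\rm ad}(X_{\pi_1}\cdots X_{\pi_n})}{(w_+-z_{\pi_1})z_{\pi_1\pi_2}\cdots z_{\pi_{n-1}\pi_n}(z_{\pi_n}-w_-)}+O(q^2).
$$

This is the colour-dressed one-loop Parke–Taylor factor of [9]. At two loops, (1.3) is the single-cycle correlator from which [10] starts. That paper also removes certain orderings to avoid unphysical poles of its scattering equations, a separate step that we do not address.

The absence of vacuum terms has a useful consequence. For any function $K(q)$ holomorphic at $q=0$,

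$$
\operatorname*{Res}_{q=0}\ \prod_I\frac{dq_I}{q_I^2}\,K(q)\,C_{g,n}=K(0)\,\big[q_1\cdots q_g\big]C_{g,n}, \tag{3.1}
$$

where the brackets extract a coefficient. In a heterotic worldsheet model, $K$ contains the remaining fields, including any auxiliary matter. With an ordinary current algebra, the linear terms of $K$ combine with the colour vacuum and send singlets around the loops. Here they cannot contribute.

### 3.2 Collinear limits

For $n\ge3$, the symmetry in Theorem 1(a) lets us place $j$ away from any two colliding points. The first OPE in (2.2) then gives a simple pole with residue (2.6).

For $n=2$ we use the second OPE in (2.2). Its double pole multiplies the correlator with no currents, which vanishes for $g\ge1$ by (2.15). This proves the statement about poles in Theorem 1(b) order by order in $q$. Appendix A extends it to the surface $\Sigma$.

### 3.3 Explicit evaluation on the torus

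At genus 1 the series can be summed. Put $w_1=0$, $w_{-1}=\infty$ and $u_i=\log z_i$. Let $\sigma,\zeta,\wp$ be the Weierstrass functions of the lattice $2\pi i\mathbb Z+(\log q)\mathbb Z$, and define

$$
\Phi(u,y)=\frac{\sigma(u+y)}{\sigma(u)\sigma(y)},\qquad \varphi(y)=\sum_{m,k\ge1}k^2q^{mk}e^{ky}.
$$

Cyclic products of $\Phi$ are elliptic. Dolan and Goddard used them to construct general torus current correlators [23].

**Proposition 2.** *As the coefficient of $\prod_i du_i$,*

$$
C_{1,n}=\sum_{\pi\in S_n/\mathbb Z_n}\operatorname{tr}_{\rm ad}(X_{\pi_1}\cdots X_{\pi_n})\ \operatorname*{Res}_{y=0}\ \varphi(y)\prod_{i=1}^n\Phi(u_{\pi_i}-u_{\pi_{i+1}},y), \tag{3.2}
$$

*where $\pi_{n+1}=\pi_1$.*

**Proof.** Both sides are symmetric, $\mathfrak g$-invariant and elliptic. Since $\Phi\sim1/u$, the right side obeys (2.6) for $n\ge3$. For $n=2$ it has no pole, because $\Phi(u,y)\Phi(-u,y)=\wp(y)-\wp(u)$. The same is true of $C_{1,2}$, since $C_{1,1}=0$ by invariance.

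By induction on $n$, the difference of the two sides is therefore a constant symmetric invariant tensor. Such a tensor is determined by its values when all $X_i$ equal one Cartan element $H$.

In that case the left side has no poles. It equals its zero-mode part,

$$
\int d^2\eta\ \operatorname{Str}_V\big(U(\eta)\,j_{H,0}\,\tilde J_{H,0}^{\,n-1}q^{L_0}\big).
$$

As a module for the zero modes and $U(\eta)$, the space $V$ is the symmetric algebra on the negative modes. Hence

$$
\operatorname{Str}_V\big(U(\eta)e^{a\tilde J_{H,0}+bj_{H,0}}q^{L_0}\big)=\exp\sum_{m,k\ge1}\frac{q^{mk}}k\sum_h\operatorname{str}\Big(U(\eta)\,e^{h(a+b\delta^2(\vartheta))}\Big)^k ,
$$

where $h$ runs over the eigenvalues of $\operatorname{ad}H$, and $\operatorname{str}$ is over $\mathbb C[\vartheta]$.

The last supertrace vanishes at $b=0$. Its term linear in $b$ is $khb\,e^{kha}\delta^2(k\eta)=k^3hb\,e^{kha}\delta^2(\eta)$. Differentiating once in $b$ and $n-1$ times in $a$, we find

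$$
C_{1,n}(H,\dots,H)=\operatorname{tr}_{\rm ad}(H^n)\sum_{m,k\ge1}k^{n+1}q^{mk}. \tag{3.3}
$$

For the right side, let $K_n(y)$ be the sum of $\prod\Phi$ over all cycles. We use the classical identity

$$
\Phi(u,y)\Phi(u',y)=\big(\zeta(u)+\zeta(u')-\partial_y\big)\Phi(u+u',y).
$$

Insert a new point into each edge of a cycle and sum over the edges. The $\zeta$ terms telescope, so $K_{n+1}=-\partial_yK_n$. Starting from $K_2=\wp(y)-\wp(u_{12})$, we obtain $K_n=(n-1)!\,y^{-n}+O(1)$. The residue in (3.2) is then $\varphi^{(n-1)}(0)$, in agreement with (3.3). $\square$

Formula (3.2) has a single adjoint trace at every order in $q$, and it converges for all $0<|q|<1$.

### 3.4 Modular invariance

For even $n$, the sum in (3.3) is an Eisenstein series with its constant term removed, so it is not modular. This reflects the choice of $A$-cycle in (2.3). We now show that such a dependence cannot be avoided.

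Consider any chiral system with a current $H$ of level 0 and integer charges. Its torus correlators of $H$ are constant in position. They are the Taylor coefficients in $a$ of a character

$$
\chi(\tau,a)=q^{h_0}\sum_{M\ge0}\sum_{\mu\in\mathbb Z}N_{M,\mu}\,q^Me^{2\pi i\mu a},\qquad q=e^{2\pi i\tau},
$$

whose multiplicities may have either sign. Assume that $\sum|N_{M,\mu}||q|^M$ converges for $|q|<1$. Assume also that $N_{M,\mu}=0$ for $|\mu|>C(M+1)$, for some constant $C$. This bound holds whenever the states are built from the modes of finitely many fields of positive weight.

**Proposition 3.** *Suppose that for every $n\ge1$ the $n$-point correlator of $H$ transforms under $SL(2,\mathbb Z)$ with weight $k+n$, where $k$ and the multiplier system do not depend on $n$. Then $N_{M,\mu}=0$ for all $\mu\ne0$.*

**Proof.** The function $f(\tau,a)=\chi(\tau,a)-\chi(\tau,0)$ is holomorphic and 1-periodic in the strip $|\operatorname{Im}a|<\operatorname{Im}\tau/C$. For $\gamma\in SL(2,\mathbb Z)$ with lower row $(c,d)$, the hypothesis gives, near $a=0$,

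$$
f\Big(\gamma\tau,\frac a{c\tau+d}\Big)=\epsilon(\gamma)(c\tau+d)^kf(\tau,a).
$$

Write $a=x+y\tau$ with $x,y$ real. The left side continues $f(\tau,\cdot)$ to the strip $|yd-xc|<1/C$, where it has period $c\tau+d$.

These strips are convex and all contain a neighbourhood of $0$, so the continuations agree on overlaps. By Dirichlet's approximation theorem, every $(x,y)$ lies in one of the strips for some coprime $(c,d)$. Thus $f(\tau,\cdot)$ is entire, with periods $1$ and $\tau$. It is therefore constant, and it vanishes at $a=0$. $\square$

The last step is the familiar rigidity of holomorphic Jacobi forms of index 0 [24]. A system obeying (2.7) has the adjoint representation at weight 1, so it has $N_{1,\mu}\ne0$ for some $\mu\ne0$. Under the stated growth assumptions, no level 0 system with gluons in the loop is modular invariant.

## 4 Discussion

We have constructed a current system in which the genus of the worldsheet equals the loop order of the colour factor. The mechanism is the Berezin integral (2.12): the fixed current forces each diagram to be connected, and each handle supplies one loop. At genus 0 the correlators coincide with those of [8], so the tree-level applications found there carry over.

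Two limitations remain. First, for $g\ge2$ we have proved convergence only for small multipliers. We have not proved continuation to all of Schottky space, or independence of the choice of generators of the Schottky group. The weight (2.13) is invariant under $GL(g,\mathbb Z)$, which suggests that this independence holds.

Second, our results concern the colour sector. The usual reduction of an ambitwistor amplitude to the nodal sphere uses modular invariance [9, 11]. Proposition 3 shows that a level 0 colour sector with gluons in the loop cannot have this property by itself. We therefore do not claim a modular invariant string theory of pure Yang–Mills. A theory defined by the residue (3.1) does have the required colour factors at every loop order, and it would be interesting to derive that residue prescription from an action.

## A Convergence and continuation

Put $R=2g-2+n$. Keep the $z_i$ in a compact set of distinct points away from the $w_{\pm I}$. Consider the coefficient of $\prod q_I^{M_I}$ in $\omega_\Gamma$, and let $M=\sum_I M_I$. We show that it grows at most exponentially in $M$.

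**Size of a diagram.** By (2.14), a contributing diagram contains at most $R$ factors $G_1$, and hence at most $g+R$ layers. The mode numbers of a layer in handle $I$ form a composition of $M_I$. There are thus at most $2^M$ choices per layer, and $E\le(g+R)M$.

A block has at most $R+2$ legs. Evaluate it on equally spaced circles with radii between $\delta/2$ and $\delta$, for a fixed small $\delta$. Its coefficients are then bounded by a constant times $(2/\delta)^{\sum m}$, where the sum runs over its legs. It contains at most $R!$ trees.

Each line has a factor $1/m\le1$. Hadamard's inequality gives $F(D)\le3^{E+1}$. The product of all these factors is exponentially bounded in $M$.

**Number of diagrams.** At most $3R$ legs lie in blocks of size at least 3, and the other legs are paired. A set of $\ell$ legs therefore has at most

$$
\text{const}\cdot(\ell+1)^{3R}\,2^{\ell/2}\,\lfloor\ell/2\rfloor!
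$$

relevant partitions. We must cancel these factorials against the factors $1/s!$ in (2.10).

Every block of $G_1$ has legs on both sides. A block with $r$ legs can therefore change the number of lines by at most $r-2$, and the total change across all factors $G_1$ is at most $R$. For a factor between layers of sizes $s'$ and $s$,

$$
\lfloor(s+s')/2\rfloor!\le s!\,(s+R)^R .
$$

So each $G_1$ uses up the $1/s!$ of one adjacent layer, at polynomial cost.

This leaves one factor $1/s_I!$ per handle, from the layer next to $w_I$. With $S=\sum_I s_I\le M$, the sphere has at most $2S+R+n$ legs. Its factorial is at most $S!$ times a polynomial in $M$, and $S!/\prod_I s_I!\le g^S$. The whole coefficient is therefore exponentially bounded. The series converges absolutely and uniformly for small $q$.

**Continuation in one variable.** Regard $C_{g,n}\,dz_1$ as a differential in $z_1$, and use symmetry to put $\tilde J$ at that point. Each coefficient in $q$ is rational, with poles only at the other $z_i$ and at the $w_{\pm I}$. Expand it near $w_{\pm I}$ as $\sum_m a_m^{\pm I}\,t_{\pm I}^{-m-1}dt_{\pm I}$.

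The coefficient $a_m^{\pm I}$ is obtained by letting $\tilde J_m$ act on the state at $w_{\pm I}$. Since $\tilde J_m$ commutes with $U(\eta_I)$, equation (2.4) gives

$$
a_m^{I}=-q_I^m\,a_{-m}^{-I}. \tag{A.1}
$$

This is the condition for a differential to be compatible with the sewing. It also fixes the higher poles at $w_{\pm I}$ in terms of lower orders in $q$. The series is thus uniquely determined by its polar parts at the $z_i$ and by the periods $a_0^I$.

These data are integrals over fixed circles, so their series converge. The residues at the $z_i$ sum to zero, because $a_0^I=-a_0^{-I}$. There is a unique meromorphic differential on $\Sigma$ with these polar parts and $A$-periods, and away from the nodes it is holomorphic in $q$ near $0$ [25]. Its Taylor series obeys (A.1), so it equals our series.

**Continuation in all variables.** Fix a small $q$, and choose a nonconstant meromorphic function $x$ on $\Sigma$ with polar divisor $\Delta$. On a product of small open sets, consider

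$$
C_{g,n}\prod_{i<k}\big(x(z_i)-x(z_k)\big)^2 .
$$

In each variable separately, this belongs to the fixed finite-dimensional space $H^0(\Sigma,K_\Sigma+2(n-1)\Delta)$. It therefore belongs to the $n$-th tensor power of that space, and $C_{g,n}$ is meromorphic on $\Sigma^n$.

Any component of its polar divisor projects onto $\Sigma^{n-1}$ when some one variable is forgotten. It is then detected by the one-variable continuation, so it must be a diagonal. The orders and residues found in section 3.2 extend along the diagonals by analyticity. This completes the proof of Theorem 1(b). $\square$

## B Cancellation of the auxiliary currents

The block expansion of section 2.3 also applies to $\mathfrak d$, with the grading given in section 2.2. The handle operators in (2.3) act trivially on $\Pi$ and $\xi$.

Since $\xi$ is central, a block with a $\xi$ leg vanishes unless it is the two-leg block $(\Pi,\xi)$. Every block therefore has at least as many $\Pi$ legs as $\xi$ legs. A line joins $\Pi$ only to $\xi$, and neither appears as an external leg. The two numbers are thus equal in total, and hence equal in each block.

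Only the block $(\Pi,\xi)$ and blocks with all legs in $\mathfrak a$ survive. The latter have the same values as before, because $\xi$ is central and orthogonal to $\mathfrak a$. The matter correlator consequently factorises as $C_{g,n}Z_{\Pi\xi}$, where $Z_{\Pi\xi}$ is the sewn partition function of the free currents $\Pi,\xi$.

The insertions $\delta^2(\gamma(z_1))\prod_I\delta^2(\oint_{A_I}\beta)$ remove the constant mode of $\gamma$ and the $A$-periods of $\beta$. What remains is the free system $(\beta,\partial\gamma)$, which is $(\Pi,\xi)$ with the opposite statistics. Its Gaussian integral is $Z_{\Pi\xi}^{-1}$, and the product is (2.5).
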